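\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\Zly}{Z^{\mathrm{ly}}}
\newcommand{\Zfs}{Z^{\mathrm{fs}}}

\title{Zeros of Hypergraph Independence Polynomials via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

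\begin{document}

\begin{abstract}
Liu, Wang, Yin and Yu proved that the independence polynomial of a $k$-uniform
hypergraph of maximum degree $\Delta\lesssim 2^{k/2}$ has no zeros near $[0,1]$.
Their proof analyzes a Markov chain with complex transition weights by
information percolation.

We prove their multivariate zero-freeness theorem in about a page, from first
principles. We place the partition function in a finite family of suitably
weighted sums, not all zero, and use a single deletion--contraction step to show
that it is a largest member of the family. The proof needs no Markov chain, no
enumeration of trees and no induction on ratios. It also gives a larger region:
the degree bound gains a factor of order $k$, and the permitted width grows from
$1/(9k^5\Delta^2)$ to $1/(9k^2\Delta)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

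Since the work of Lee and Yang~\cite{LY52}, a standard way to rule out a phase
transition has been to show that the partition function has no zeros in a
complex region that is independent of the size of the system. Such a region also
yields deterministic counting algorithms~\cite{Bar16,PR17} and central limit
theorems~\cite{MS19}. For interactions among many variables, the difficulty is
to profit from the fact that a large constraint is rarely violated: the usual
recursions fix variables, and fixing variables makes constraints small.

\subsection{Hypergraph independence polynomial}

Let $H=(V,\cE)$ be a finite hypergraph with nonempty edges. It is
\emph{$k$-uniform} if all edges have $k$ vertices, and the \emph{degree} of a
vertex is the number of edges containing it. An edge is \emph{full} in a
configuration $\sigma\in\{0,1\}^V$ if $\sigma$ equals $1$ on all its vertices.
For $\cF\subseteq\cE$, let $\cI_{\cF}$ be the set of configurations in which no
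edge of $\cF$ is full. The members of $\cI_{\cE}$ are the \emph{independent
sets} of $H$. The independence polynomial and its soft-core version are
\[
\Zly_H(\blam)=\sum_{\sigma\in\cI_{\cE}}\ \prod_{v:\,\sigma_v=1}\lambda_v,
\qquad
\Zfs_H(\bbeta)=\sum_{\sigma\in\{0,1\}^V}\ \prod_{e\text{ full in }\sigma}\beta_e .
\]
Their zeros are called \emph{Lee-Yang zeros} and \emph{Fisher zeros},
respectively.

For uniformly random independent sets in $k$-uniform hypergraphs, Hermon, Sly
and Zhang~\cite{HSZ19} proved rapid mixing of the Glauber dynamics up to degree
$c\,2^{k/2}$, which matches the hardness result of~\cite{BGG19} up to a constant
factor. The zero-free regions of Galvin, McKinley, Perkins, Sarantis and
Tetali~\cite{GMP24} and of Bencs and Buys~\cite{BB23} for general bounded-degree
hypergraphs do not grow with $k$. Liu, Wang, Yin and Yu~\cite{LWYY25} reached the
scale $2^{k/2}$ by extending Markov chains to complex weights. Liu and
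Yu~\cite{LY26} later obtained zero-free regions for hypergraph colorings and CNF
formulas. More recently, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ26} introduced
a $2$-tree expansion that gives counting and sampling algorithms at the
corresponding scale for general constraints; see also Jain, Mizgerd and
Pham~\cite{JMP26}.

\subsection{Our contributions}

We give a short, self-contained proof of the main theorem of~\cite{LWYY25}, in
the following stronger form.

\begin{theorem}[Lee-Yang zeros]\label{thm:ly}
Let $k\ge2$, $\Delta\ge3$ and $0<\eps\le\frac1{9k^2\Delta}$. Let $\cD_\eps$ be
the set of $z\in\mathbb C$ such that $|z-\lambda|\le\eps$ for some real
$\lambda\ge0$ with
\begin{equation}\label{eq:new}
\left(\frac{\lambda+\eps}{1+\lambda-\eps}\right)^{k/2}\le\frac1{3\Delta k}.
\end{equation}
If $H=(V,\cE)$ is $k$-uniform with maximum degree at most $\Delta$, then
$\Zly_H(\blam)\ne0$ for all $\blam\in\cD_\eps^V$.
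\end{theorem}

This contains \cite[Theorem~1.1]{LWYY25}, which has the same conclusion under
the more restrictive conditions
\begin{equation}\label{eq:old}
0<\eps<\frac1{9k^5\Delta^2},
\qquad
\left(\frac{\lambda+\eps}{1+\lambda-\eps}\right)^{k/2}<\frac1{2\sqrt2\,\ee\Delta k^2}.
\end{equation}
The left side of~\eqref{eq:new} increases with $\lambda$, and its value at
$\lambda=1$ tends to $2^{-k/2}$ as $\eps\to0$. This gives a zero-free strip.

\begin{corollary}
If $k\ge 2$ and $3\le\Delta<2^{k/2}/(3k)$, there is $\eps=\eps(k,\Delta)>0$ such
that $\Zly_H(\blam)\ne0$ whenever $H$ is $k$-uniform with maximum degree at most
$\Delta$ and every $\lambda_v$ is within distance $\eps$ of $[0,1]$.
\end{corollary}

The same argument strengthens \cite[Theorem~1.3]{LWYY25}.

\begin{theorem}[Fisher zeros]\label{thm:fs}
Let $k\ge2$, $\Delta\ge3$ and $0<\eps\le\frac1{6(k+1)^2\Delta}$, and suppose that
\[
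\sqrt{1+\eps}\;2^{-k/2}\le\frac1{3\Delta(k+1)}.
\]
If $H$ is $k$-uniform with maximum degree at most $\Delta$ and every $\beta_e$ is
within distance $\eps$ of $[0,1]$, then $\Zfs_H(\bbeta)\ne0$.
\end{theorem}

\begin{remark}[the other results of~\cite{LWYY25}]
The central limit theorems and counting algorithms of~\cite{LWYY25} are
applications of zero-freeness, and we do not revisit them. Convergence of the
complex Glauber dynamics is an ingredient of the original proof but plays no
part in ours. Since it is of interest in itself, Appendix~\ref{app} records a
condensed proof.
\end{remark}

\subsection{Technical overview}

Up to a nonzero factor, $\Zly_H$ is the measure $\nu(\cI_\cE)$ of the independent
sets under a complex product measure $\nu$. Inserting or deleting an edge $e$
changes this measure by a term in which $e$ is full. That term carries a small
factor, equal to $2^{-k}$ at $\lambda=1$. However, fixing the vertices of $e$
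shortens the neighboring edges, and a shortened edge no longer supplies such a
factor.

We therefore never operate on a shortened edge. We absorb it into an event $A$,
of which we track only the set of variables, and we study all the numbers
$\nu(A\cap\cI_\cF)$ with $\cF\subseteq\cE$. From any such pair $(\cF,A)$ there is
a route back to $\nu(\cI_\cE)$: delete the edges that touch $A$, factor out $A$,
and insert the missing edges. We discount each pair exponentially in the number
of deletions and insertions on this route. The error made in one step is again
given by a pair, whose route is longer by at most $2\Delta^2k^2$. If
$\Delta^2k^2\,2^{-k}$ is small, the gain from a step outweighs this error. So the
maximum is attained at the end of the route, which forces $\nu(\cI_\cE)\ne0$.

The parameters $N$ and $M$ below and the reduction for Fisher zeros are taken
from~\cite{LWYY25}. The closest relative of our deletion--contraction step is the
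$2$-tree expansion of~\cite{LWYZZ26}, which also keeps the neighbors of violated
constraints inside a local event. That expansion is used through a canonical
choice of trees, a bound on their number and a recursion for ratios of partition
functions, none of which is needed here. The use of a weighted maximum goes back
to the Kirkwood--Salsburg method~\cite{GK71,BFP10}, and charging an event for the
constraints it touches is familiar from the local lemma~\cite{HSS11}. Our
contribution is the choice of a family and of weights for which one step proves
the theorem.

\section{Preliminaries and notations}\label{sec:prelim}

Let $\Omega=\{0,1\}^V$ and $\boldsymbol p\in\mathbb C^V$. The \emph{complex
product measure} of an event $A\subseteq\Omega$ is
\[
\nu(A)=\sum_{\sigma\in A}\ \prod_{v:\,\sigma_v=1}p_v\prod_{v:\,\sigma_v=0}(1-p_v).
\]
For a hypergraph $H=(V,\cE)$, which we may assume has an edge, put
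\[
N=\max_{e\in\cE}\prod_{v\in e}|p_v|,
\qquad
M=\max_{v\in V}\bigl(|p_v|+|1-p_v|\bigr)\ge1 .
\]
Let $\vbl(A)\subseteq V$ be the set of coordinates on which the indicator of $A$
depends. Since $p_v+(1-p_v)=1$, all other coordinates can be summed out of
$\nu(A)$. Hence $\nu(\Omega)=1$, and
\begin{align}
\nu(A\cap B)&=\nu(A)\,\nu(B)\quad\text{if }\vbl(A)\cap\vbl(B)=\emptyset,
\label{eq:indep}\\
|\nu(A)|&\le M^{|\vbl(A)|}\quad\text{by the triangle inequality.}
\label{eq:triv}
\end{align}

\section{Lee-Yang zeros through a maximum principle}\label{sec:main}

Both zero-free regions come from the following criterion.

\begin{lemma}[non-vanishing criterion]\label{lem:crit}
Let $H=(V,\cE)$ have edges of size at most $k$ and degrees at most $\Delta$, and
let $L=2\Delta^2k^2$. Then $\nu(\cI_\cE)\ne0$ provided that
\begin{equation}\label{eq:crit}
\ee\,(L+1)\,N M^{\Delta k^2}<1 .
\end{equation}
\end{lemma}

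For $k\ge2$ and $\Delta\ge3$ we have $\ee(L+1)\le6\Delta^2k^2$. Since
$\frac69\,\ee^{1/3}<1$, condition~\eqref{eq:crit} then follows from
\begin{equation}\label{eq:easy}
N\le\frac1{9\Delta^2k^2}
\qquad\text{and}\qquad
M\le1+\frac1{3\Delta k^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ly}]
Each $\lambda_v$ is within $\eps$ of some $\lambda\ge0$ satisfying~\eqref{eq:new},
so $|\lambda_v|\le\lambda+\eps$ and $|1+\lambda_v|\ge1+\lambda-\eps>0$. Put
$p_v=\lambda_v/(1+\lambda_v)$. Then
\[
|p_v|\le\frac{\lambda+\eps}{1+\lambda-\eps}\le(3\Delta k)^{-2/k},
\qquad
|p_v|+|1-p_v|\le\frac{1+\lambda+\eps}{1+\lambda-\eps}\le1+3\eps,
\]
so~\eqref{eq:easy} holds. By Lemma~\ref{lem:crit},
$\Zly_H(\blam)=\nu(\cI_\cE)\prod_{v}(1+\lambda_v)\ne0$.
\end{proof}

\subsection{Inserting or deleting one edge}

\begin{definition}[pairs and their cost]
A \emph{pair} $(\cF,A)$ consists of a set of edges $\cF\subseteq\cE$ and an
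arbitrary event $A\subseteq\Omega$. Its \emph{cost} is
\[
c(\cF,A)=|\cE\setminus\cF|+2\,\bigl|\{f\in\cF: f\cap\vbl(A)\ne\emptyset\}\bigr| .
\]
\end{definition}

Thus an edge contributes $1$ if it is missing from $\cF$, contributes $2$ if it
is present and meets $\vbl(A)$, and contributes $0$ otherwise. We write
$\cF\oplus e$ for the symmetric difference of $\cF$ and $\{e\}$.

\begin{lemma}[deletion--contraction]\label{lem:dc}
Let $H$ and $L$ be as in Lemma~\ref{lem:crit}. For every pair $(\cF,A)$ and every
$e\in\cE$, there is a pair $(\cF',A')$ with
\begin{gather*}
\bigl|\nu(A\cap\cI_\cF)-\nu(A\cap\cI_{\cF\oplus e})\bigr|
   \le N\,\bigl|\nu(A'\cap\cI_{\cF'})\bigr|,\\
|\vbl(A')|\le|\vbl(A)|+\Delta k^2,
\qquad
c(\cF',A')\le c(\cF,A)+L .
\end{gather*}
\end{lemma}

\begin{proof}
Split $\cF\setminus\{e\}$ into the set $\cF'$ of edges disjoint from $e$ and the
set $\cG$ of edges meeting $e$. Let $A'$ consist of the configurations that lie
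in $A\cap\cI_\cG$ after their coordinates in $e$ are set to $1$. Then
\[
(A\cap\cI_{\cF\setminus\{e\}})\setminus(A\cap\cI_{\cF\cup\{e\}})
=\{e\text{ is full}\}\cap A'\cap\cI_{\cF'} .
\]
Neither $A'$ nor $\cI_{\cF'}$ depends on the coordinates in $e$.
By~\eqref{eq:indep}, this event has measure
$\nu(A'\cap\cI_{\cF'})\prod_{v\in e}p_v$, which gives the first inequality.

Let $R\supseteq e$ be the union of the at most $\Delta k$ edges of $\cE$ that
meet $e$. Then $|R|\le\Delta k^2$ and $\vbl(A')\subseteq\vbl(A)\cup R$, which
gives the second. An edge disjoint from $R$ lies in $\cF'$ exactly when it lies
in $\cF$, and it meets $\vbl(A')$ only if it meets $\vbl(A)$. Its contribution to
the cost therefore does not increase. There are at most
$\Delta|R|\le\Delta^2k^2$ other edges, each contributing at most $2$, which gives
the third.
\end{proof}

\subsection{Establishing the criterion}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
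Let $\theta=L/(L+1)$, so that $\theta^{-L}\le\ee$. Among the finitely many pairs,
choose $(\cF,A)$ to maximize
\[
\Phi(\cF,A)=\theta^{\,c(\cF,A)}\,M^{-|\vbl(A)|}\,\bigl|\nu(A\cap\cI_\cF)\bigr| .
\]
The maximum $\Phi^*$ is at least $\Phi(\emptyset,\Omega)=\theta^{|\cE|}>0$. If no
edge of $\cF$ meets $\vbl(A)$, then \eqref{eq:indep} and~\eqref{eq:triv} give
$\Phi(\cF,A)\le\Phi(\cF,\Omega)$, so in that case we may take $A=\Omega$.

Suppose that $(\cF,A)\ne(\cE,\Omega)$. If some edge of $\cF$ meets $\vbl(A)$, let
$e$ be such an edge. Otherwise $A=\Omega$, and we let $e$ be any edge of
$\cE\setminus\cF$. In both cases $c(\cF\oplus e,A)=c(\cF,A)-1$. Hence
Lemma~\ref{lem:dc} gives
\[
\Phi^*\le\theta\,\Phi(\cF\oplus e,A)+N M^{\Delta k^2}\theta^{-L}\,\Phi(\cF',A')
\le\left(\frac{L}{L+1}+\ee N M^{\Delta k^2}\right)\Phi^*<\Phi^*,
\]
where the last step is~\eqref{eq:crit}. This contradiction shows that
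$(\cF,A)=(\cE,\Omega)$, and so $|\nu(\cI_\cE)|=\Phi^*>0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ly}.

\section{Reduction for Fisher zeros}

We use the reduction of \cite[Section~6]{LWYY25}, written in terms of
$\boldsymbol p$.

\begin{proof}[Proof of Theorem~\ref{thm:fs}]
Add a new vertex $v_e$ to each edge $e$. The resulting hypergraph $(V',\cE')$ is
$(k+1)$-uniform with degrees at most $\Delta$. Put $p_v=1/2$ for $v\in V$ and
$p_{v_e}=1-\beta_e$. For a fixed $\sigma\in\{0,1\}^V$, the allowed values at
$v_e$ have total weight $\beta_e$ if $e$ is full in $\sigma$, and total weight
$1$ otherwise. Thus $\nu(\cI_{\cE'})=2^{-|V|}\Zfs_H(\bbeta)$. Moreover
$N\le(1+\eps)2^{-k}$ and $M\le1+2\eps$. So~\eqref{eq:easy} holds with $k+1$ in
place of $k$, and Lemma~\ref{lem:crit} applies.
\end{proof}

\appendix
\section{Convergence of the complex Glauber dynamics}\label{app}

Nothing above depends on this appendix. It proves \cite[Theorem~1.7]{LWYY25} by a
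condensed form of the percolation argument of that paper, and we claim no new
idea for it.

Let $V=\{v_1,\dots,v_n\}$, put $v_{t+n}=v_t$, and let
$p_v=\lambda_v/(1+\lambda_v)$. The \emph{systematic scan} is driven by bits
$r_1,\dots,r_T$ under the complex product measure $\hat\nu$ with parameters
$p_{v_1},\dots,p_{v_T}$. At time $t$, the vertex $v_t$ receives the value $1$ if
$r_t=1$ and this makes no edge full, and it receives $0$ otherwise. Let $X^\tau$
be the state after $T$ steps from $\tau\in\cI_\cE$.

\begin{theorem}[\cite{LWYY25}]
In the setting of Theorem~\ref{thm:ly}, suppose that each $\lambda_v$ is within
$\eps$ of some $\lambda\ge0$ for which~\eqref{eq:old} holds. Then for all
$\tau,\eta\in\cI_\cE$,
\[
\lim_{T\to\infty}\hat\nu(X^\tau=\eta)=\mu(\eta):=\nu(\{\eta\})/\nu(\cI_\cE).
\]
\end{theorem}

\begin{proof}
The measure $\mu$ exists by Theorem~\ref{thm:ly}. It is stationary, because step
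$t$ redistributes mass among the independent sets that agree off $v_t$ in
proportion to their weights. So it suffices to show that
$\delta_T=\hat\nu(X^\tau=\eta)-\hat\nu(X^{\tau'}=\eta)$ tends to $0$ for all
$\tau,\tau'\in\cI_\cE$.

For $n<t\le T$ and $e\ni v_t$, call $\{s\in(t-n,t]:v_s\in e\}$ a \emph{block}, and
call it full if $r=1$ on it. A block has $k$ elements, and each time lies in at
most $\Delta k$ blocks. Fix an order on the blocks, and let $S$ initially consist
of the first $n$ and the last $n$ times. While some untested block meets $S$ and
is disjoint from all accepted blocks, test the first such block. If it is full,
accept it and add to $S$ the elements of all blocks that meet it. At the end,
every full block that meets $S$ is contained in $S$.

A run of this procedure with $j$ acceptances has $|S|\le s_j:=2n+j\Delta k^3$ and
makes at most $m_j:=\Delta k s_j$ tests. It is determined by the positions of the
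acceptances among the tests, so there are at most $\binom{m_j}{j}$ such runs.

Fix a run. The update at a time $t>n$ gives $1$ exactly when $r_t=1$ and no block
ending at $t$ received $1$ at all its other times. If $t\in S$ and $r_t=1$, any
such block is full and hence contained in $S$. So the updates at times in $S$,
which include those forming $X^\tau$, can be computed from $\tau$ and
$(r_t)_{t\in S}$ using only the blocks contained in $S$. If $n s_j<T$, then $S$
misses $n$ consecutive times. No block contained in $S$ crosses this gap, so
$X^\tau=X^{\tau'}$ and the run contributes nothing to $\delta_T$.

In any case, the event that this run occurs and $X^\tau=\eta$ depends on at most
$s_j+km_j\le2km_j$ bits, and it forces $j$ disjoint blocks to be full. By
\eqref{eq:indep} and~\eqref{eq:triv}, its measure has modulus at most
$N^jM^{2km_j}$. The same holds for $\tau'$, so
\[
|\delta_T|\le2\sum_{j:\ n s_j\ge T}\binom{m_j}{j}N^jM^{2km_j}.
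\]
As in the proof of Theorem~\ref{thm:ly}, condition~\eqref{eq:old} gives
$N\le1/(8\ee^2\Delta^2k^4)$ and $M\le1+1/(3\Delta^2k^5)$. Since
$\binom mj\le(\ee m/j)^j$, the $j$-th root of the $j$-th term has limit superior
at most $\ee\Delta^2k^4NM^{2\Delta^2k^5}\le\ee^{-1/3}/8<1$. The bound is thus a
tail of a convergent series, and $\delta_T\to0$.
\end{proof}

\end{document}
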